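\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb R}
\def\D{\mathbb D}
\def\L{\mathcal L}
\def\T{\mathcal T}
\def\K{\mathcal K}
\def\eps{\varepsilon}
\def\om{\omega}
\def\omin{\omega_{\min}}
\def\Ms{M_{\mathrm s}}
\newcommand{\diff}{\mathop{}\!\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{Damping versus oscillations for gravitating shells\\ beyond the small mass regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the polytropic shells $\eps(E_0-E)_+^k$ of the radial gravitational Vlasov-Poisson system with fixed modulus of angular momentum. Had\v zi\'c, Rein, Schrecker and Straub proved that, around a point mass, for small $\eps$ and under a single gap condition, linear perturbations damp if and only if $k>1$. We drop the smallness and the gap condition. For $k\le1$ every shell oscillates. For each $k>1$ light shells damp and heavy shells oscillate, and we determine the transition up to a constant factor. If $k$ is close to $1$ or the shell is thin, we classify all $\eps>0$: there is exactly one critical value, at which damping holds if and only if $k\le2$. For large $k$ we prove damping around shells whose mass is not small, with or without a point mass, up to an explicit and asymptotically sharp critical mass.
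\end{abstract}

\tableofcontents

\section{Introduction}

Whether a perturbed galaxy settles down or keeps pulsating is a question which goes back to Lynden-Bell~\cite{LB}. Had\v zi\'c, Rein, Schrecker and Straub~\cite{HRSS} answered it at the linear level for light shells of stars around a point mass. There the outcome is decided by the regularity of the steady state at the vacuum boundary. In this paper we ask what becomes of their dichotomy when the self-gravity of the shell is not small.

As in~\cite{HRSS}, all stars have the same modulus of angular momentum. By scaling we take it to be $1$, and we take the central mass to be $M=1$ or, if it is absent, $M=0$. The system is
\[
\partial_tf+w\,\partial_rf-\Big(U'+\frac M{r^2}-\frac1{r^3}\Big)\partial_wf=0,\qquad
U'=\frac{m}{r^2},\qquad m=4\pi^2\int_0^r\!\!\int_\R f\diff w\diff s,
\]
with $U\to0$ as $r\to\infty$. We study the steady states
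\[
f^{k,\eps}=\varphi(E)=\eps\,(E_0-E)_+^k,\qquad E=\frac{w^2}2+\Psi(r),\qquad \Psi=U-\frac Mr+\frac1{2r^2},
\]
where $k>\frac12$ and $\eps>0$. They depend on the further parameter $\kappa=E_0-U(0)>-M^2/2$, which we replace by
\[
e:=\sqrt{M^2+2\kappa}>0 .
\]
We call a compactly supported steady state of this form a \emph{shell}. We write $\Ms$ for its mass and $E_{\min}=\min\Psi$. If $M=1$ and $e<1$, every $\eps>0$ gives a shell, and $e$ is the eccentricity of its outermost orbit in the limit $\eps\to0$. Small $e$ thus means a thin shell.

The odd-in-$w$ part of a linear perturbation solves
\begin{equation}\label{LVP}
\partial_t^2f+\L f=0,\qquad \L f=-\T^2f-4\pi^2|\varphi'(E)|\frac w{r^2}\int_\R\tilde wf(r,\tilde w)\diff\tilde w,
\end{equation}
where $\T=w\partial_r-\Psi'\partial_w$. The Antonov operator $\L$ is self-adjoint and positive on the space $\mathcal H$ of odd functions in $L^2(|\varphi'|^{-1}\diff r\diff w)$. The interval $\mathcal G=\,]0,\min\sigma_{\rm ess}(\L)[$ is the \emph{principal gap}. Up to sign, the time derivative of the perturbed potential is the potential $U_{\T f}$ generated by $\T f$.

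\begin{definition}\label{D:damp}
A shell \emph{damps} if the spectrum of $\L$ is purely absolutely continuous and
\[
\lim_{t\to\infty}\|\nabla U_{\T f(t)}\|_{L^2(\R^3)}=0
\]
for every solution of~\eqref{LVP} with $f(0)\in\mathrm D(\T)\cap\mathcal H$ and $\partial_tf(0)\in\mathcal H$. It \emph{oscillates} if $\L$ has an eigenvalue.
\end{definition}

An eigenvalue produces a time-periodic solution with a nonzero field. The main theorem of~\cite{HRSS} assumes $M=1$, the single gap condition $1-2^{-2/3}<e^2<1$, and $\eps\ll1$. It states that the shell oscillates for $k\le1$, and that for $k>1$ there is no eigenvalue and the field decays in time average. Our first result concerns all $\eps>0$.

\begin{theorem}[Transition from relaxation to oscillation]\label{T:1}\leavevmode
\begin{enumerate}
\item[(a)] If $\frac12<k\le1$, then for every shell $\L$ has an eigenvalue in $\mathcal G$. There is no restriction on $M$, $e$ or $\eps$.
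\end{enumerate}
Now let $M=1$, $\bar k>1$ and $\bar e<1$. There are $c,C,\delta>0$ such that the following holds for $1<k\le\bar k$ and $0<e\le\bar e$.
\begin{enumerate}
\item[(b)] The shell damps if $\eps\le c\,(k-1)e^{1-2k}$, and $\L$ has an eigenvalue in $\mathcal G$ if $\eps\ge C(k-1)e^{1-2k}$.
\item[(c)] If $(k-1)e^2\le\delta$, there is an $\eps_*=\eps_*(k,e)>0$ such that the shell damps for all $\eps<\eps_*$ and oscillates for all $\eps>\eps_*$. For $\eps=\eps_*$ it damps if $k\le2$ and oscillates if $k>2$. For fixed $e$,
\begin{equation}\label{epsstar}
\lim_{k\searrow1}\frac{\eps_*}{k-1}=\frac3{8\pi e\sqrt{1-e^2}\,S(e)},\qquad
S(e):=\int_0^\pi\frac{\sin^2(\psi-e\sin\psi)\sin\psi}{(1-e\cos\psi)^2}\diff\psi .
\end{equation}
\end{enumerate}
\end{theorem}

So the oscillatory half of the dichotomy in~\cite{HRSS} is true without smallness, while the damping half fails for every $k>1$. The reason is that a heavy shell is compressed by its own gravity. It can then swing as a whole at a frequency below that of any of its stars. In terms of the mass, the transition takes place at $\Ms\asymp(k-1)e^3$.

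Our second result gives damping around shells which are not light. We measure the strength of self-gravity by
\[
d:=\sqrt{1-2(E_0-E_{\min})/e^2}\in\,]0,1[.
\]
On the interval $\D:=\{d\in\,]0,1[\ :\ M+e(2d-1)>0\}$ we set
\[
\Pi(d):=\int_0^{\arccos d}\sum_\pm\Big(1\pm\frac{e(\cos\phi-d)}{M+ed}\Big)^{-2}\diff\phi .
\]
This function is strictly decreasing. It exceeds $\pi$ near the left end of $\D$ and tends to $0$ as $d\to1$. Let $d_*$ be the unique solution of $\Pi(d_*)=\pi$.

\begin{theorem}[Relaxation of heavy shells]\label{T:2}
Let $M\in\{0,1\}$ and $e>0$, and let $\D'\subset\D\setminus\{d_*\}$ be compact. There is a $k_0$ such that for $k\ge k_0$ every $d\in\D'$ is realised by a shell. The shells with $d\in\D'$ have mass $\Ms=2ed+o_{k\to\infty}(1)$. They damp if $d<d_*$, and $\L$ has an eigenvalue in $\mathcal G$ if $d>d_*$.
\end{theorem}

For $M=0$ this gives damping around fully self-gravitating shells. Both theorems use that the radial period increases strictly with the energy in every shell (Proposition~\ref{P:mono}). In~\cite{HRSS} this is shown for small $\eps$ and stated as an expectation in general.

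We expect that there is a single transition for all $k>1$ and $e<1$, but we do not prove this. Outside the range of Theorem~\ref{T:1}(c), a bounded interval of values of $\eps$ is left open by part~(b), and Theorem~\ref{T:2} decides only a part of it. We do not obtain decay rates.

The theorem of~\cite{HRSS} was extended to small shells with variable angular momentum in Straub's thesis~\cite{St}, and Had\v zi\'c and Schrecker~\cite{HS} proved decay rates around such shells. Had\v zi\'c and Moreno~\cite{HM} adapted the method to BGK waves. All of these results rely on a small coupling parameter. Weder~\cite{We} developed a scattering theory for plane-symmetric states and proved decay on the absolutely continuous subspace; our Lemma~\ref{L:LAP} is a limiting absorption argument of the same kind.

The Birman-Schwinger principle for the principal gap is due to Mathur~\cite{Ma}, Had\v zi\'c, Rein and Straub~\cite{HRS}, and Kunze~\cite{Ku}; see also~\cite{MRV}. Given Proposition~\ref{P:mono}, part~(a) of Theorem~\ref{T:1} follows by the argument of~\cite{HRS,HRSS}. The function $rw$, which we use as a test function, is classical in Antonov's stability theory, cf.~\cite{GR,Ku}. Oscillations around shells with a large inner vacuum region and no point mass were observed numerically in~\cite{St2}. Lemma~\ref{L:key} is modelled on the comparison with the translation mode for monotone vortices of the planar Euler equations, cf.~\cite{IJ}.

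Section~\ref{S:overview} outlines the proofs. Section~\ref{S:ss} treats the steady states and the linearisation. Sections~\ref{S:emb} and~\ref{S:gap} deal with the spectrum above and inside the principal gap, and Section~\ref{S:proof} combines them. The proofs of the statements on steady states are in Appendix~\ref{A}. Throughout, $\jb x=\sqrt{1+x^2}$.

\section{An overview of the proof}\label{S:overview}

We use a coordinate in which all orbits are circles. A shell is then described by two functions on $[-1,1]$ and a measure on the amplitudes of the orbits. An eigenfunction is described by its gravitational field $V$, which solves an integral equation. In addition, $V$ is orthogonal to one explicit function for each orbit in resonance with the eigenfrequency.

{\bf Light shells (Section~\ref{SS:light}).} These orthogonality relations remove the small denominators, which gives a short proof of damping for small $\eps$. Near the critical value the integral operator is no longer small. However, only one angular harmonic survives as $(k-1)e^2\to0$. If it is not resonant, we dominate it by the first harmonic at the bottom of the essential spectrum. If it is resonant, we use a positivity property of a Bessel kernel.

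{\bf Heavy shells (Section~\ref{SS:heavy}).} As $k\to\infty$ the mass concentrates in a thin core, which converges to the isothermal slab. At a nonzero limiting frequency there are infinitely many resonances, and an interpolation argument shows that they force $V=0$. At frequency zero only the translation of the core remains. For $d<d_*$ it is in resonance with an orbit of the dilute envelope, and so it cannot be an eigenfunction.

{\bf The principal gap (Section~\ref{S:gap}).} The gap contains an eigenvalue if and only if a Birman-Schwinger number $\mu$ exceeds $1$. We show that $\mu$ increases strictly with $\eps$ up to and beyond the transition. For larger $\eps$ we use lower bounds for $\mu$ and the test function $rw$.

\section{Steady states and linearisation}\label{S:ss}

\subsection{A normal form}

Let $n=k+\frac12$. Define $z$ and $Y$ by $1/r=M-ez$ and $E_0-\Psi=e^2Y(z)$. Integrating the ansatz in $w$ turns the Poisson equation into
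\begin{equation}\label{ODE}
Y''=-1-\beta r^2Y_+^n,\qquad Y(-1)=0,\quad Y'(-1)=1,\qquad
\beta:=\frac{4\sqrt2\,\pi^{5/2}\Gamma(k+1)}{\Gamma(k+\frac32)}\,e^{2n}\eps .
\end{equation}
Moreover $\diff m/\diff r=\beta Y_+^n$ and $m=-e(Y'+z)$. The function $Y$ is concave and $Y'<-z$ for $z>-1$. It attains its maximum $h^2/2$ at some $z_*<0$, with radius $r_*$, and $h=\sqrt{1-d^2}$. We obtain a shell exactly when $Y$ has a second zero at a finite radius. For $M=1$ and $e<1$ this is always so, since $Y\le(1-z^2)/2$. For $M=1$ we also admit the limiting values $e=0$ and $\beta=0$ in~\eqref{ODE}.

Let $x\in[-1,1]$ be the coordinate, increasing with $r$, such that $2Y=h^2(1-x^2)$. Set
\begin{equation}\label{Pdef}
\begin{gathered}
\gamma:=\beta(h^2/2)^n,\qquad \varrho(x):=\gamma(1-x^2)^n,\qquad P(x):=1+\int_0^12s\,(r^2\varrho)(sx)\diff s,\\
b:=P^{-1/2},\qquad a:=r^2b .
\end{gathered}
\end{equation}
Multiplying~\eqref{ODE} by $Y'$ and integrating from $z_*$ gives
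\begin{equation}\label{NF}
Y'=-hx\sqrt P,\qquad \frac{\diff z}{\diff x}=hb,\qquad\frac{\diff r}{\diff x}=eh\,a,\qquad h^2P(-1)=1 .
\end{equation}

\begin{lemma}\label{L:reg}
For every shell, $r$, $a$ and $b$ belong to $C^2([-1,1])$ and are smooth in the interior. For $M=1$ they depend smoothly in this norm on $(e,\beta,k)\in[0,1[\,\times[0,\infty[\,\times\,]\frac12,\infty[$, and so does $h$.
\end{lemma}

\subsection{The period function}

We label the orbits by their amplitude $q\in\,]0,1[$, so that $E=E_{\min}+e^2h^2q^2/2$. On the half orbit $w>0$ we have $w=ehv$, where $v:=\sqrt{q^2-x^2}$. The time $\tau\in[0,T/2]$ since the pericentre satisfies $\diff\tau=a\diff x/v$. The period and the frequency are therefore
\begin{equation}\label{Tdef}
T(q)=2\int_0^\pi a(q\cos\phi)\diff\phi,\qquad\om(q)=\frac{2\pi}{T(q)},\qquad\omin:=\om(1).
\end{equation}
Differentiating, we get
\begin{equation}\label{Tprime}
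T'(q)=2\int_0^{\pi/2}\big[a'(q\cos\phi)-a'(-q\cos\phi)\big]\cos\phi\diff\phi=2q\int_0^\pi a''(q\cos\phi)\sin^2\phi\diff\phi .
\end{equation}
For $M=1$ and $\beta=0$ we have $h=b=1$, $r=(1-ex)^{-1}$ and $\om^2=(1-e^2q^2)^3$.

\begin{prop}\label{P:mono}
For every shell there are $c,C>0$ with $cq\le T'(q)\le Cq$ on $[0,1]$. For $M=1$ we have, uniformly on compact subsets of the parameter set of Lemma~\ref{L:reg},
\begin{equation}\label{twist}
c\,(e^2+\beta)\,q\le-\partial_q\om^2\le C(e^2+\beta)\,q .
\end{equation}
\end{prop}

\subsection{Linearisation}

Write $f=|\varphi'|g$ on $\{w>0\}$ and let
\begin{equation}\label{nu}
\diff\nu(q):=8\pi^2eh\,|\varphi'(E)|\diff E=\frac{2\gamma}{\mathrm B(k,\frac32)}(1-q^2)^{k-1}q\diff q,
\qquad\text{so that}\quad\int_{|x|}^1v\diff\nu=\varrho(x).
\end{equation}
Up to a constant factor in the norm, $\mathcal H$ becomes $L^2(\diff\tau\diff\nu)$. The operator $-\T^2$ becomes $\L_0=-\partial_\tau^2$ with Dirichlet conditions on $[0,T(q)/2]$, cf.~\cite[Section~3.4]{HRSS}. From now on we denote by $\jb{\cdot,\cdot}$ and $\|\cdot\|$ the inner product and norm of $L^2(b\diff x)$, unless they are applied to functions on phase space. Then
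\[
\L=\L_0-J^*J,\qquad Jg(x):=\int_{|x|}^1g(x,q)\diff\nu(q),\qquad J^*V=r^{-2}vV .
\]
Since $r^2U_{\T f}'=4\pi^2\int wf\diff w$, the norm $\|\nabla U_{\T f}\|_{L^2(\R^3)}$ is a constant multiple of $\|Jg\|$.

Let $s_{\ell,q}(x):=\sin(\ell\om(q)\tau)$ for $|x|<q$, and $s_{\ell,q}(x):=0$ otherwise. Expanding in sine series gives
\begin{equation}\label{K}
K(\lambda):=J(\L_0-\lambda)^{-1}J^*=\frac2\pi\sum_{\ell\ge1}\int\frac{\om\,\jb{\,\cdot\,,s_{\ell,q}}\,s_{\ell,q}}{\ell^2\om^2-\lambda}\diff\nu(q).
\end{equation}
Off the spectrum of $\L_0$ this converges in norm, so $K(\lambda)$ and $J\L_0^{-1/2}$ are compact. By Proposition~\ref{P:mono}, the spectrum of $\L_0$ is purely absolutely continuous, and
\[
\sigma_{\rm ess}(\L)=\sigma(\L_0)=\bigcup_{\ell\ge1}[\ell^2\omin^2,\ell^2\om(0)^2],\qquad\mathcal G=\,]0,\omin^2[.
\]
The family $K(\lambda)$ increases on $]-\infty,\omin^2[$. We define
\begin{equation}\label{mu}
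\mu:=\lim_{\lambda\nearrow\omin^2}\|K(\lambda)\|\in\,]0,\infty],\qquad
\diff\varpi:=\frac2\pi\,\frac{\om\diff\nu}{\om^2-\omin^2}.
\end{equation}
Keeping only the term $\ell=1$ in~\eqref{K}, we see that
\begin{equation}\label{mulow}
\int\jb{V,s_{1,q}}^2\diff\varpi\le\mu\|V\|^2\qquad\text{for all }V .
\end{equation}

Let $G:=(M+m)/r^3$ and $g_0:=rv$. Along an orbit $\partial_\tau^2(rw)=-(r\Psi''+3\Psi')w$, so the Poisson equation gives
\begin{equation}\label{g0}
-\partial_\tau^2g_0=(r^{-2}\varrho+G)g_0,\qquad\L g_0=Gg_0 .
\end{equation}
As $g_0>0$, the first identity implies $\L_0\ge r^{-2}\varrho+G$. By Cauchy-Schwarz and~\eqref{nu}, $J^*J\le r^{-2}\varrho$. This gives Antonov's bound $\L\ge G$. Since $G>0$ a.e.\ and $\omin>0$, it follows that $\min\sigma(\L)>0$. The second identity gives
\begin{equation}\label{Ray}
\min\sigma(\L)\le\Lambda:=\frac{\int Gr^2(1-x^2)^na\diff x}{\int r^2(1-x^2)^na\diff x}.
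\end{equation}

\subsection{Limiting behaviour for large $k$}

For large $k$ we use the rescaled quantities
\begin{equation}\label{scale}
(\hat x,\hat q)=\sqrt n\,(x,q),\quad\hat a=\frac{\sqrt\gamma}{r_*}a,\quad\hat b=\sqrt\gamma\,r_*b,\quad
\hat\nu=\frac{\nu}{\gamma\sqrt n},\quad(\hat\om^2,\hat\lambda)=\frac{r_*^2}\gamma(\om^2,\lambda).
\end{equation}
This leaves the form of~\eqref{Tdef} and~\eqref{K} unchanged. The density of $\hat\nu$ is at most $C(1-\hat q^2/n)^{k-1}\hat q$ and converges to that of $\diff\nu_\infty:=4\pi^{-1/2}\exp(-\hat q^2)\hat q\diff\hat q$.

\begin{lemma}\label{L:large}
Fix $M$ and $e>0$. For each $k$, every $d\in\,]0,1[$ is attained by a solution of~\eqref{ODE}. Consider a sequence of solutions with $k\to\infty$ and $d\to d_\infty\in\D$, and let $u_*:=M+ed_\infty$.
\begin{enumerate}
\item[(a)] Eventually the solutions are shells, and $r$ is uniformly bounded above and below on them. Moreover $\Ms\to2ed_\infty$ and $\omin\to\pi u_*^2/\Pi(d_\infty)$.
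\item[(b)] Uniformly, $\hat a\asymp\hat b\asymp\jb{\hat x}$, $|\hat a'|\le C\jb{\hat x}^4$ and $-\partial_{\hat q}\hat\om^2\ge c\,\hat q\jb{\hat q}^{-4}$. Locally uniformly in $\hat x$,
\[
\hat a,\ \hat b\to a_\infty(\hat x):=\frac{|\hat x|}{\sqrt{1-\exp(-\hat x^2)}} .
\]
\item[(c)] Suppose that functions $V(\hat x)$ with $|V|\le C\exp(-\hat x^2/3)$ converge pointwise to a nonzero multiple of $\exp(-\hat x^2)$. Then $\int GrVa\diff x\big/\int rVa\diff x\to u_*^4$. In particular $\Lambda\to u_*^4$.
\end{enumerate}
\end{lemma}

\section{Absence of embedded eigenvalues}\label{S:emb}

In this section $k>1$ and $\sigma=\sqrt\lambda$.

\subsection{Modes}

\begin{definition}
A \emph{mode} at $\lambda>0$ is a real function $0\ne V\in L^2(b\diff x)$ such that
\begin{gather}
\jb{V,s_{\ell,q}}=0\quad\text{whenever }0<q<1\text{ and }\ell\om(q)=\sigma,\label{M1}\\
V=\sum_{\ell\ge1}\int c_\ell(q)\,s_{\ell,q}\diff\nu(q),\qquad c_\ell(q):=\frac2\pi\,\frac{\om\,\jb{V,s_{\ell,q}}}{\ell^2\om^2-\lambda}.\label{M2}
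\end{gather}
\end{definition}

The next lemma shows that~\eqref{M2} converges absolutely. We state it for $|x|,q\le X$, in order to apply it with $X=1$ and, after rescaling, with $X=\sqrt n$. Here $\omin=\om(X)$.

\begin{lemma}\label{L:coef}
Assume that $C_0^{-1}\le a,b\le C_0\jb x$, $|a'|\le C_0\jb x^4$ and $-\partial_q\om^2\ge\eta\,q\jb q^{-4}$. Let $q_\ell\in[0,X]$ minimise $|\ell\om-\sigma|$, and let $\Delta_\ell:=\min\{1,|q^2-q_\ell^2|\}$. If $\|V\|\le1$ and~\eqref{M1} holds, then
\begin{equation}\label{coef}
|c_\ell(q)|\le C\eta^{-1}\jb q^C\times
\begin{cases}\ell^{-3/2}\Delta_\ell^{-7/8},&\ell\omin<\sigma,\\ \ell^{-2}\Delta_\ell^{-1},&\ell\omin\ge\sigma,\end{cases}
\end{equation}
where $C$ depends only on $C_0$. In the second case $q_\ell=X$.
\end{lemma}

\begin{proof}
We have $s_{\ell,q}=\sin\ell\theta_q$, where
\[
\theta_q(x)=\om(q)\int_0^{\phi_q(x)}a(-q\cos\phi)\diff\phi,\qquad\phi_q(x)=\arccos(-x/q),
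\]
and $\phi_q$ is continued by constants to $|x|\ge q$. Let $0<p<q$ with $q^2-p^2\le1$. Then $|\phi_q-\phi_p|\le C\sqrt{1-p/q}$, and $\theta_q=\theta_p$ for $|x|\ge q$. Hence $\|\theta_q-\theta_p\|^2\le C\jb q^C(q-p)$, and
\begin{equation}\label{Hol}
\|s_{\ell,q}-s_{\ell,p}\|\le C\jb q^C\min\{1,\ell(q^2-p^2)^{1/4}\}\le C\jb q^C\ell^{1/2}(q^2-p^2)^{1/8}.
\end{equation}
This extends to $p=0$, where $s_{\ell,0}=0$. If $\ell\omin<\sigma$, then $\jb{V,s_{\ell,q_\ell}}=0$, either by~\eqref{M1} or because $q_\ell=0$. So in this case $|\jb{V,s_{\ell,q}}|\le C\jb q^C\ell^{1/2}\Delta_\ell^{1/8}$. In both cases $|\jb{V,s_{\ell,q}}|\le C\jb q$ and
\[
|\ell^2\om^2-\lambda|\ge\ell^2|\om(q)^2-\om(q_\ell)^2|\ge c\,\eta\,\ell^2\jb q^{-4}\Delta_\ell .\qedhere
\]
\end{proof}

If $V$ is a mode, then for a.e.\ $q$ the function $g(\cdot,q)=\sum_\ell c_\ell(q)s_{\ell,q}$ solves the Dirichlet problem
\begin{equation}\label{Dir}
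-\partial_\tau^2g-\lambda g=J^*V,\qquad\text{and}\qquad V=\int g\diff\nu .
\end{equation}
We do not require $g$ to be square integrable in $q$. Let $\Theta:=\{\ell^2\omin^2,\ \ell^2\om(0)^2:\ell\ge1\}$ be the discrete set of thresholds.

\begin{lemma}\label{L:LAP}
If $\L g=\lambda g$ with $g\ne0$ real, then $Jg$ is a mode at $\lambda$. If $\L$ has no eigenvalue and there is no mode at any $\lambda\notin\Theta$, then the shell damps.
\end{lemma}

\begin{proof}
Since $\L_0$ has no eigenvalue, $V=Jg\ne0$. The sine coefficients of $g$ are the $c_\ell$. They lie in $L^2(\nu)$ and $\jb{V,s_{\ell,q}}$ is continuous in $q$, which forces~\eqref{M1}. Applying $J$ to the sine series gives~\eqref{M2}.

Now let $0<\lambda\notin\Theta$. Finitely many terms of~\eqref{K} are singular at $\lambda$. By~\eqref{Hol} and Proposition~\ref{P:mono}, they are Cauchy integrals whose densities are H\"older continuous in norm near $\lambda$. By the Plemelj-Privalov theorem, $K$ extends from the upper half-plane to the real axis near $\lambda$, continuously in norm and with compact values.

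Suppose that $V=K(\lambda+i0)V$. The imaginary part of $\jb{K(\lambda+i0)V,V}$ is a combination, with positive coefficients, of the numbers $|\jb{V,s_{\ell,q_\ell}}|^2$ for resonant $\ell$. So these vanish, and the real and imaginary parts of $V$ satisfy~\eqref{M1} and~\eqref{M2}. Thus $V=0$. By the Fredholm alternative,
\[
J(\L-\zeta)^{-1}J^*=(1-K(\zeta))^{-1}K(\zeta)
\]
is bounded for $\zeta$ near $\lambda$ in the upper half-plane. Hence the spectral measures of vectors in the range of $J^*$ are absolutely continuous off $\Theta$. They do not charge $\Theta$, as there are no eigenvalues. On the orthogonal complement of the reducing subspace generated by these vectors, $\L=\L_0$. So the spectrum of $\L$ is purely absolutely continuous.

By the Riemann-Lebesgue lemma, $\L^{1/2}g(t)\rightharpoonup0$ for every solution as in Definition~\ref{D:damp}. Since $J\L^{-1/2}=(J\L_0^{-1/2})(\L_0^{1/2}\L^{-1/2})$ is compact, $\|Jg(t)\|\to0$.
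\end{proof}

\subsection{Light shells}\label{SS:light}

Let $M=1$, $1<k\le\bar k$, $0<e\le\bar e$, and let $\beta$ be bounded. For a mode with $\|V\|=1$ set $Q_\ell:=\int c_\ell\jb{V,s_{\ell,q}}\diff\nu$. By~\eqref{twist}, Lemma~\ref{L:coef} applies with $\eta=ce^2$. Together with~\eqref{nu} it gives
\begin{equation}\label{Q}
\sum_{\ell\ge1}Q_\ell=1,\qquad|Q_\ell|\le\frac{C\beta}{e^2}\times
\begin{cases}\ell^{-3/2},&\ell\omin<\sigma,\\(k-1)^{-1}\ell^{-2},&\ell\omin\ge\sigma.\end{cases}
\end{equation}
This already excludes all modes when $\beta\le c(k-1)e^2$. To go up to the transition we need an inequality for the limiting case $e=\beta=0$. In that case $a=b=1$ and $s_{\ell,q}(x)=\sin(\ell\arccos(-x/q))$. Let $\nu_0$ and $W$ be the values of $\partial_\beta\nu$ and $\partial_\beta\om^2$ at $e=\beta=0$. By~\eqref{twist}, $-W'(q)\asymp q$.

\begin{lemma}\label{L:key}
Let $e=\beta=0$, $\ell\ge1$ and $0<R\le1$. If $\jb{V,s_{\ell,R}}=0$, then
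\[
\frac2\pi\int_0^R\frac{\jb{V,s_{\ell,q}/\ell}^2}{W(q)-W(R)}\diff\nu_0(q)\le\|V\|^2 .
\]
\end{lemma}

\begin{proof}
{\em Step 1. The Gram kernel.} Let $\K_\ell(q,p):=\ell^{-2}\jb{s_{\ell,q},s_{\ell,p}}$. An integration by parts shows that the Fourier transform of $s_{\ell,q}/\ell$ is $\pi J_\ell(q\xi)/\xi$, up to a unimodular constant depending only on $\ell$. Here $J_\ell$ is the Bessel function. For $q\le p$, the Weber-Schafheitlin formula~\cite[10.22.56]{DLMF} gives
\[
\K_\ell(q,p)=\pi\int_0^\infty\frac{J_\ell(q\xi)J_\ell(p\xi)}{\xi^2}\diff\xi
=\frac{\Gamma(\ell-\frac12)\Gamma(\frac32)}{\Gamma(\ell+1)}\,\frac{q^\ell}{p^{\ell-1}}\;{}_2F_1\Big(\ell-\frac12,-\frac12;\ell+1;\frac{q^2}{p^2}\Big).
\]
We insert Euler's integral for ${}_2F_1$ and write its integration variable as $p^2/t^2$. With $y_q(t):=(t^2-q^2)_+^{1/2}$, this yields
\[
\K_\ell(q,p)=(qp)^\ell F_\ell(q,p),\qquad F_\ell(q,p):=2\int_0^\infty t^{-2\ell-2}\,y_q\,y_p\diff t .
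\]

{\em Step 2. The frequency shift.} For $e=0$, \eqref{g0} reads $-\partial_\tau^2v=(1+\varrho)v$. Testing this with $s_{1,q}$ gives $(\om^2-1)\jb{1,s_{1,q}}=\jb{\varrho,s_{1,q}}$. As $\beta\to0$ we have $\jb{1,s_{1,q}}\to\pi q/2$ and, by~\eqref{nu}, $\varrho/\beta\to\int p\,s_{1,p}\diff\nu_0(p)$. Hence
\begin{equation}\label{W}
W(q)=\frac2\pi\int_0^1p^2F_1(q,p)\diff\nu_0(p).
\end{equation}

{\em Step 3. The projected kernel.} For $q,p\le R$ let
\[
\K^R(q,p):=\K_\ell(q,p)-\frac{\K_\ell(q,R)\K_\ell(R,p)}{\K_\ell(R,R)} .
\]
This is the Gram kernel of the projections of the $s_{\ell,q}/\ell$ onto $s_{\ell,R}^\perp$. The functions $y_q/y_R$ and $y_p/y_R$ are both non-increasing on $]R,\infty[$. Chebyshev's integral inequality for the measure $t^{-2\ell-2}y_R^2\diff t$ therefore gives $\K^R\ge0$. Next, $F_\ell(q,R)\ge F_\ell(R,R)$, and $qp\le t^2$ wherever $y_qy_p>0$. So
\[
\K^R(q,p)\le2\int_0^\infty\Big(\frac{qp}{t^2}\Big)^\ell(y_q-y_R)\,y_p\,\frac{\diff t}{t^2}\le qp\,\big[F_1(q,p)-F_1(R,p)\big].
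\]
The last bracket is non-negative for $p>R$ as well. By~\eqref{W},
\begin{equation}\label{Schur}
\frac2\pi\int_0^R\K^R(q,p)\,p\diff\nu_0(p)\le q\,\big(W(q)-W(R)\big).
\end{equation}

{\em Step 4. Conclusion.} Let $A(q):=\jb{V,s_{\ell,q}/\ell}$, and let $\chi$ be bounded and supported in $[0,R]$. We use Cauchy-Schwarz, the inequality $2\chi(q)\chi(p)\le\chi(q)^2p/q+\chi(p)^2q/p$, and~\eqref{Schur}:
\[
\Big(\int A\chi\diff\nu_0\Big)^2\le\|V\|^2\iint\K^R(q,p)\chi(q)\chi(p)\diff\nu_0\diff\nu_0\le\frac\pi2\|V\|^2\int(W-W(R))\chi^2\diff\nu_0 .
\]
Take $\chi=A/(W-W(R))$ on $[0,R']$ and $\chi=0$ elsewhere, and let $R'\nearrow R$.
\end{proof}

\begin{theorem}\label{T:light}
For every $C_1>0$ there is a $\delta=\delta(\bar k,\bar e,C_1)>0$ with the following property. If $(k-1)e^2\le\delta$, $0<\beta\le C_1(k-1)e^2$ and $\mu\le1$, then there is no mode at any $\lambda>\omin^2$.
\end{theorem}

\begin{proof}
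Otherwise there is a sequence of such shells with $(k-1)e^2\to0$, and with normalised modes $V$ at $\lambda>\omin^2$. We suppress the index and pass to subsequences freely. So $k\to k_\infty$ and $e\to e_\infty$ with $k_\infty=1$ or $e_\infty=0$. Also $\beta\to0$, $\sigma\to\sigma_\infty\le\infty$, and $\om\to\om_\infty=(1-e_\infty^2q^2)^{3/2}$ uniformly.

{\em Step 1. One harmonic survives.} Fix $\ell$. Suppose that $\ell\om_\infty(1)>\sigma_\infty$, or that $\ell\om_\infty(1)<\sigma_\infty$ and $e_\infty=0$. Then the denominator in $c_\ell$ stays away from $0$, so $Q_\ell=O(\beta)$. If $\ell\om_\infty(1)<\sigma_\infty$ and $k_\infty=1$, then $Q_\ell=O(k-1)$ by~\eqref{Q}. Since $|Q_\ell|\le C\ell^{-3/2}$ uniformly, there must be an $N$ with $N\om_\infty(1)=\sigma_\infty$, and $Q_N\to1$.

{\em Step 2. The case $N\omin\ge\sigma$.} Here $N\ge2$, and
\[
Q_N\le\int\jb{|V|,|s_{N,q}|/N}^2\diff\varpi .
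\]
The measures $\varpi$ have mass at most $C\beta/((k-1)e^2)\le C$. So $\varpi\rightharpoonup\varpi_\infty$ on $[0,1]$, and $|V|\rightharpoonup\bar V\ge0$ with $\|\bar V\|\le1$. The maps $q\mapsto s_{\ell,q}\in L^2$ are continuous and converge uniformly. We have $|\sin N\theta|<N\sin\theta$ on $]0,\pi[$. Using this and~\eqref{mulow}, we reach the contradiction
\[
1\le\int\jb{\bar V,|s_{N,q}|/N}^2\diff\varpi_\infty<\int\jb{\bar V,s_{1,q}}^2\diff\varpi_\infty\le\liminf\mu\le1 .
\]

{\em Step 3. The case $N\omin<\sigma$.} By~\eqref{Q} we must have $k_\infty>1$, and so $e_\infty=0$. Let $W$ and $\nu_0$ belong to the exponent $k_\infty$. By Lemma~\ref{L:reg} and~\eqref{Tprime},
\[
-\partial_q\om^2=6e^2q(1-e^2q^2)^2+\beta\big(|W'(q)|+o(1)q\big)\ge(1+c)\,\beta\,|W'(q)|
\]
for a fixed $c>0$, because $\beta\le Ce^2$. The integrand of $Q_N$ is non-positive for $q>q_N$. So $q_N>0$, $N\om(q_N)=\sigma$, and
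\[
Q_N\le\frac1{1+c}\,\frac2\pi\int_0^{q_N}\frac{\om\,\jb{V,s_{N,q}/N}^2}{W(q)-W(q_N)}\,\frac{\diff\nu}\beta .
\]
Let $q_N\to R$ and $V\rightharpoonup V_\infty$. Then $\jb{V_\infty,s_{N,R}}=0$. By~\eqref{Hol} the integrand is at most $C\Delta_N^{-3/4}q\diff q$, so Vitali's theorem lets us pass to the limit. If $R=0$, the limit is $0$. If $R>0$, it is at most $1/(1+c)$ by Lemma~\ref{L:key}. Both contradict $Q_N\to1$.
\end{proof}

\subsection{Heavy shells}\label{SS:heavy}

The limit in Lemma~\ref{L:large} is the isothermal slab. It is given by $x\in\R$, $q>0$, $a=b=a_\infty$, $\nu=\nu_\infty$ and $J^*V=vV$. Its period function is strictly increasing and $T'(q)\to4$ as $q\to\infty$. Modes of the slab are defined by~\eqref{M1} and~\eqref{M2}, with $q$ ranging over $]0,\infty[$.

\begin{lemma}\label{L:slab}
The isothermal slab has no mode at $\lambda>0$ with $|V(x)|\le C\exp(-x^2/3)$.
\end{lemma}

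\begin{proof}
Since $s_{\ell,q}$ is even for odd $\ell$ and odd for even $\ell$, we may assume that $V$ is even or odd. For $x\ge0$ and $\zeta\in\mathbb C\setminus[0,x^2]$ let
\[
t(x,\zeta):=\int_0^x\frac{a(y)\diff y}{\sqrt{1-y^2/\zeta}},\qquad
\psi(x,\zeta):=\begin{cases}\cos(\sigma t/\sqrt\zeta),&V\text{ even},\\ \sqrt\zeta\,\sin(\sigma t/\sqrt\zeta),&V\text{ odd}.\end{cases}
\]
The function $\psi$ is holomorphic in $\zeta$, including at $\zeta=\infty$. Fix $x_0\in\,]0,1]$; the constants below may depend on it. For $|\zeta|\ge x_0^2$,
\[
|t/\sqrt\zeta|\le C\jb x\int_0^x\big||\zeta|-y^2\big|^{-1/2}\diff y\le C\jb x^{3/2}.
\]
Distinguishing $|\zeta|\ge2x^2$ and $|\zeta|<2x^2$, we also get $|t|\le C\jb x^{5/2}$. Hence $|\psi|\le C\exp(C\jb x^{3/2})$. Define
\[
\Phi(\zeta):=\int_0^\infty V\psi\,a\diff x,\qquad\Phi_A(\zeta):=\int_0^AV\psi\,a\diff x .
\]
Then $\Phi$ is holomorphic off $[0,\infty[$, and $\Phi_A$ is holomorphic on $\{A^2<|\zeta|\le\infty\}$. For $|\zeta|\ge x_0^2$ both are bounded uniformly in $A$, and $|\Phi-\Phi_A|\le C\exp(-A^2/4)$.

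{\em Step 1. $\Phi$ vanishes identically.} For each large $\ell$ there is a resonant amplitude $q_\ell$, and $q_{\ell+2}-q_\ell\to\pi/\sigma$. If $s_{\ell,q_\ell}$ has the parity of $V$, it is a nonzero multiple of $\psi(\cdot,q_\ell^2)$ on $[0,q_\ell[$. For such $\ell$ with $q_\ell>A$, \eqref{M1} gives
\[
|\Phi_A(q_\ell^2)|\le C\exp(-A^2/4).
\]
Let $A$ be large, and take the first $N=\lfloor A^{3/2}\rfloor$ of these $q_\ell$ beyond $4A$. They are at most $CA^{3/2}$. In the variable $\xi=2A^2/\zeta$, the function $\Phi_A$ is bounded and holomorphic on $|\xi|\le1$. The $N$ nodes lie in $[0,\frac18]$ and are at least $cA^{-5/2}$ apart. On $|\xi|=\frac18$, the Lagrange interpolation polynomial of $\Phi_A$ at these nodes is therefore bounded by
\[
CN(CA^{5/2})^N\exp(-A^2/4)\le C\exp(-A^2/8).
\]
By Hermite's remainder formula, the interpolation error there is at most $C(2/7)^N$. Choosing $A$ with $16A^2=|\zeta|$, we obtain $|\Phi(\zeta)|\le C\exp(-c|\zeta|^{3/4})$. So $\xi\mapsto\Phi(\xi^2)$ is bounded and holomorphic on $\operatorname{Im}\xi\ge1$, and it decays like $\exp(-c|\xi|^{3/2})$. Its logarithmic integral along the boundary diverges. Hence $\Phi\equiv0$.

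{\em Step 2. A Volterra inequality.} Let $q\ge x_0$ be non-resonant and let $\zeta\to q^2+i0$. For $x>q$ we get $t/\sqrt\zeta\to T(q)/4-it_q(x)$, where $t_q(x):=\int_q^xa(y)(y^2-q^2)^{-1/2}\diff y$. The real part of $\Phi=0$ becomes
\[
\int_0^qV\psi\,a\diff x=-\psi(q,q^2)\int_q^\infty V\cosh(\sigma t_q)\,a\diff x,\qquad\psi(q,q^2)\ne0 .
\]
On the orbit $q$ we have $-\partial_\tau^2\psi=\lambda\psi$. Multiply~\eqref{Dir} by $\psi$ and integrate from $x=0$ to the turning point $x=q$. The boundary terms at $x=0$ vanish by parity, so the left-hand side above equals $-\psi(q,q^2)\,\partial_\tau g|_{x=q}$. Thus
\[
\partial_\tau g|_{x=q}=\int_q^\infty V\cosh(\sigma t_q)\,a\diff x .
\]
Solving~\eqref{Dir} backwards from the turning point gives
\[
|g(x,q)|\le CZ(x)\quad\text{for }x_0\le x\le q,\qquad Z(x):=\int_x^\infty|V(y)|\exp(C\jb y^{3/2})\diff y .
\]
Integrating against $\nu_\infty$ gives $|V(x)|\le C\exp(-x^2)Z(x)$. So $|Z'|\le C\exp(-x^2/2)Z$ on $[x_0,\infty[$, and $Z(\infty)=0$. By Gr\"onwall's inequality $Z=0$ on this interval. As $x_0$ was arbitrary, $V=0$.
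\end{proof}

\begin{theorem}\label{T:heavy}
In the situation of Lemma~\ref{L:large}, suppose that $d_\infty<d_*$. Then eventually there is no mode at any $\lambda>0$.
\end{theorem}

\begin{proof}
Suppose that there are modes $V$ along a subsequence. We use the variables~\eqref{scale} and normalise $\|V\|=1$ in them. We may assume that $\hat\lambda\to\lambda_\infty\in[0,\infty]$ and that $V\rightharpoonup V_\infty$ locally.

{\em Step 1. Compactness.} By Lemma~\ref{L:large}(b), the bound~\eqref{coef} holds uniformly. In its second case $\Delta_\ell\ge1-\hat q^2/n$, and this is absorbed by the density of $\hat\nu$. So for large $k$,
\[
|c_\ell|\diff\hat\nu\le C\ell^{-3/2}\jb{\hat q}^C\Delta_\ell^{-7/8}\exp(-\hat q^2/2)\,\hat q\diff\hat q .
\]
Since $|s_{\ell,\hat q}|\le1$ and $s_{\ell,\hat q}$ vanishes for $|\hat x|\ge\hat q$, \eqref{M2} gives $|V|\le C\exp(-\hat x^2/3)$. The $c_\ell$ converge a.e.\ to the coefficients of $V_\infty$ for the slab, or to $0$ if $\lambda_\infty=\infty$. By Vitali's theorem we can pass to the limit in~\eqref{M2} pointwise in $\hat x$. Hence $V\to V_\infty$ pointwise and $\|V_\infty\|=1$. So $\lambda_\infty<\infty$, and $V_\infty$ satisfies~\eqref{M2} for the slab. If $\lambda_\infty>0$, every resonant amplitude of the slab is a limit of resonant amplitudes, so~\eqref{M1} holds too. This contradicts Lemma~\ref{L:slab}. Therefore $\lambda_\infty=0$.

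{\em Step 2. The translation mode.} Now $V_\infty=K_\infty(0)V_\infty$, where $K_\infty(0)$ is the operator~\eqref{K} for the slab. Its kernel is the $\nu_\infty$-integral of the Dirichlet Green's functions of $-\partial_\tau^2$, so it is symmetric and strictly positive. Let $\varrho_\infty:=\exp(-\hat x^2)$. In the slab one computes $-\partial_\tau^2v=\varrho_\infty v$ and $\int v\diff\nu_\infty=\varrho_\infty$, so $K_\infty(0)\varrho_\infty=\varrho_\infty$.

Any fixed point $V'$ satisfies $|V'|\le K_\infty(0)|V'|$. Pairing with $\varrho_\infty$ shows that equality holds, so $V'$ does not change sign. We apply this to $V'=V_\infty-c\varrho_\infty$, with $c$ chosen so that $\jb{V',\varrho_\infty}=0$. It follows that $V_\infty=c\varrho_\infty$, and $c\ne0$.

{\em Step 3. Resonance with the envelope.} In the original variables, multiply~\eqref{Dir} by $g_0$ and integrate against $\diff\tau\diff\nu$. By~\eqref{g0} and~\eqref{nu} this gives
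\[
\int(\lambda-G)\,rVa\diff x=0 .
\]
So $\lambda\to u_*^4$ by Lemma~\ref{L:large}(c). Since $\Pi(d_\infty)>\pi$, Lemma~\ref{L:large}(a) shows that eventually $\lambda>\omin^2$. Since $\hat\lambda\to0$, there is then a resonant amplitude for $\ell=1$, and $\hat q_1\to\infty$.

As $\hat a\asymp\jb{\hat x}$, the angle $\theta_{\hat q_1}(0)$ stays in a compact subset of $]0,\pi[$. Also $\theta_{\hat q_1}(\hat x)-\theta_{\hat q_1}(0)\to0$ for each $\hat x$. Along a subsequence, $s_{1,\hat q_1}$ therefore converges pointwise to a positive constant. Now~\eqref{M1} gives $\jb{V_\infty,1}=0$, which contradicts Step~2.
\end{proof}

\section{Principal gap analysis}\label{S:gap}

\subsection{The Birman-Schwinger principle}

For $0<\lambda<\omin^2$, the kernel of $K(\lambda)$ with respect to $b\diff x$ is
\begin{equation}\label{Green}
\int_{\max\{|x|,|x'|\}}^1\frac{\sin(\sigma\tau_<)\,\sin(\sigma(T/2-\tau_>))}{\sigma\sin(\sigma T/2)}\diff\nu(q)>0 .
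\end{equation}
Here $\tau_<\le\tau_>$ are the times at which the orbit $q$ passes through $x$ and $x'$. If $k>1$, then \eqref{K} and~\eqref{Green} also converge at $\lambda=\omin^2$. They define a compact operator $K_*$ with $\|K_*\|=\mu$. The first statement below is the principle of~\cite{Ma,HRS,Ku}.

\begin{lemma}\label{L:BS}
The operator $\L$ has an eigenvalue in $\mathcal G$ if and only if $\mu>1$. Let $k>1$. If $\mu<1$, there is no mode at any $\lambda\le\omin^2$. If $\mu=1$, there is no mode at any $\lambda<\omin^2$, and $\omin^2$ is an eigenvalue if and only if $k>2$.
\end{lemma}

\begin{proof}
A number $\lambda<\omin^2$ is an eigenvalue of $\L$ if and only if $1$ is an eigenvalue of $K(\lambda)\ge0$. The norm $\|K(\lambda)\|$ is continuous and strictly increasing, and it tends to $0$ as $\lambda\to-\infty$. Since $\L>0$, this proves the first claim. A mode at $\lambda\le\omin^2$ is a fixed point of $K(\lambda)$, which proves the claims about modes.

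Let $\mu=1$. As the kernel~\eqref{Green} is positive, the fixed points of $K_*$ are the multiples of one function $V>0$. By Lemma~\ref{L:LAP} and~\eqref{Dir}, $\omin^2$ is an eigenvalue if and only if $g=\sum c_\ell s_{\ell,q}$ is square integrable. We have $c_\ell=O(\ell^{-2})$ for $\ell\ge2$, and $c_1\asymp(1-q)^{-1}$ near $q=1$. So the condition is $\int^1(1-q)^{k-3}\diff q<\infty$, that is, $k>2$.
\end{proof}

\subsection{Existence of pure oscillations}

\begin{prop}\label{P:osc}
If $k\le1$, then $\mu=\infty$ for every shell. If $M=1$, there is a $C_1=C_1(\bar k,\bar e)$ such that $\mu>1$ whenever $1<k\le\bar k$, $0<e\le\bar e$ and $\beta\ge C_1(k-1)e^2$.
\end{prop}

\begin{proof}
We take $V=1$ in~\eqref{mulow} and use $\jb{1,s_{1,q}}\ge cq$ and Proposition~\ref{P:mono}. This gives
\[
\mu\ge c\int_0^1(1-q^2)^{k-2}q^3\diff q,
\]
which is infinite for $k\le1$. Now let $M=1$ and $k>1$. Fix $\beta_1>2(\bar k+\frac32)\,256^{\bar k+3/2}$.

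{\em Step 1. The range $\beta\ge\beta_1$.} We have $r\ge\frac12$ everywhere and $r\le1$ for $x\le0$. By~\eqref{Pdef} and~\eqref{NF},
\begin{equation}\label{Pbound}
P(x)\ge1+\frac\gamma{4(n+1)}\ge\frac{P(-1)}4=\frac1{4h^2}.
\end{equation}
The first inequality at $x=-1$ gives $(h^2/2)^{n+1}\le2(n+1)/\beta$, so $h^2<\frac1{128}$. By~\eqref{Pbound}, $b\le2h$, and so $z(1)\le-1+4h^2<0$. Thus $r\le1$ and $a\le2h$ on the whole shell, and $\omin^2\ge1/(4h^2)>32$. On the other hand $P(1)\le4P(-1)$, so $\Ms=e(h\sqrt{P(1)}-z(1))\le3$ and $G\le32$. By~\eqref{Ray} there is an eigenvalue in $\mathcal G$.

{\em Step 2. The range $\beta\le\beta_1$.} The constants are now uniform, by Lemma~\ref{L:reg}. Keeping track of~\eqref{twist} in the estimate above, we find a $c_1>0$ with
\[
\mu\ge\frac{c_1\beta}{(k-1)(e^2+\beta)} .
\]
If $k-1\le c_1/4$ and $C_1\ge4/c_1$, this gives $\mu\ge2$.

Let $k-1>c_1/4$, and consider the smooth function $\Xi(e,\beta):=\omin^2-\Lambda$. For $e=0$ we have $\Lambda=1$ and $\omin^2\ge\min P\ge1+\gamma/(n+1)$, so $\Xi(0,\beta)\ge c\beta$. For $\beta=0$,
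\[
\omin^2=(1-e^2)^3,\qquad\Lambda=\frac{\int(1-ex)^{-1}(1-x^2)^n\diff x}{\int(1-ex)^{-4}(1-x^2)^n\diff x}.
\]
Both are even in $e$, so $\Xi(e,0)=O(e^2)$. Hence
\[
\Xi(e,\beta)=\Xi(0,\beta)+\Xi(e,0)+O(e\beta)\ge c\beta-Ce^2-Ce\beta .
\]
By assumption $e^2\le4\beta/(c_1C_1)\le4\beta_1/(c_1C_1)$. So $\Xi>0$ if $C_1$ is large, and~\eqref{Ray} applies again.
\end{proof}

\subsection{Uniqueness of the transition}

\begin{lemma}\label{L:mumono}
Let $M=1$, $1<k\le\bar k$, $0<e\le\bar e$ and $(k-1)e^2\le\delta$, where $\delta=\delta(\bar k,\bar e,C_1)$ is small. Then $\beta\mapsto\mu$ is continuous and strictly increasing on $]0,C_1(k-1)e^2]$, and $\mu\to0$ as $\beta\to0$.
\end{lemma}

\begin{proof}
Let $\mathcal D:=\beta\partial_\beta$, taken at fixed $x,x',q,e,k$. Below, $o(1)$ tends to $0$ uniformly as $\delta\to0$; note that $\beta=o(1)$. By~\eqref{Green}, $K_*$ is unitarily equivalent to the operator on $L^2(\diff x)$ with the positive kernel
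\begin{equation}\label{ker}
\sqrt{b(x)b(x')}\int\frac{\sin\alpha\,\sin\alpha'}{\omin\sin\vartheta}\diff\nu(q),
\end{equation}
where $\alpha=\omin\tau_<$, $\alpha'=\omin(T/2-\tau_>)$ and $\vartheta=\pi(1-T(q)/T(1))$. By Lemma~\ref{L:reg}, the logarithmic $\mathcal D$-derivatives of $a$, $b$, $\omin$, $\alpha$ and $\alpha'$ are $O(\beta)$. That of the density of $\nu$ is $1+O(\beta)$.

By Lemma~\ref{L:reg} and~\eqref{Tprime} we can write
\[
\frac{\vartheta}{1-q^2}=e^2A_0(q,e,k)+\beta A_1(q,e,\beta,k),
\]
where $A_1$ is smooth in the parameters, uniformly in $q$. By~\eqref{twist}, $A_0\asymp1$, the whole expression is comparable to $e^2$, and $A_1\ge c$ at $e=\beta=0$. Hence
\[
\mathcal D\log\vartheta=\frac{\beta A_1}{e^2A_0+\beta A_1}+O(\beta)\le1-c .
\]
If $k-1\le\sqrt\delta$, this quantity is $O(k-1)$. Otherwise $e^2\le\sqrt\delta$, and then $A_1>0$. In both cases $\mathcal D\log\vartheta\ge-o(1)$. Since $0<\vartheta\le\pi-c$, we have $-C\le\vartheta\cot\vartheta\le1$. So $\mathcal D\log\sin\vartheta\le1-c$.

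If $\alpha\le\pi/2$, then $\mathcal D\log\sin\alpha=O(\beta)$. If $\alpha>\pi/2$, write $\pi-\alpha=\vartheta+\omin(T/2-\tau_<)$. Both summands are non-negative and have logarithmic derivative at least $-o(1)$. So $\mathcal D\log\sin\alpha\ge-o(1)$ in both cases, and the same holds for $\alpha'$.

Altogether, the logarithmic $\mathcal D$-derivative of~\eqref{ker} lies between two positive constants. For $\beta<\beta'$, the ratio of the two kernels therefore lies between $(\beta'/\beta)^c$ and $(\beta'/\beta)^C$. As the kernels are positive, so does the ratio of the norms.
\end{proof}

\section{Proof of the main theorems}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:1}]
Part~(a) follows from Proposition~\ref{P:osc} and Lemma~\ref{L:BS}.

For part~(b), note that by~\eqref{ODE} the ratio $\beta/((k-1)e^2)$ is comparable to $\eps/((k-1)e^{1-2k})$. If it is small, \eqref{Q} excludes all modes, and the shell damps by Lemma~\ref{L:LAP}. If it is at least $C_1$, Proposition~\ref{P:osc} and Lemma~\ref{L:BS} give an eigenvalue in $\mathcal G$.

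For part~(c), choose $\delta$ as in Theorem~\ref{T:light} and Lemma~\ref{L:mumono}, for this $C_1$. By that lemma and Proposition~\ref{P:osc}, there is a $\beta_*\in\,]0,C_1(k-1)e^2[$ such that $\mu-1$ has the sign of $\beta-\beta_*$ for all $\beta>0$. Let $\eps_*$ be the corresponding value of $\eps$. For $\beta>\beta_*$ the shell oscillates. For $\beta\le\beta_*$, Theorem~\ref{T:light} and Lemma~\ref{L:BS} exclude all modes, except at $\lambda=\omin^2\in\Theta$ when $\beta=\beta_*$. This exceptional value is an eigenvalue exactly when $k>2$. In all other cases the shell damps by Lemma~\ref{L:LAP}.

It remains to prove~\eqref{epsstar}. Fix $e$, and let $k\searrow1$ along a sequence with $\eps_*/(k-1)\to t$; this ratio is bounded by~(b). Then $\beta\to0$, and the terms $\ell\ge2$ of $K_*$ tend to $0$ in norm. By~\eqref{nu},
\[
\diff\nu=(1+o(1))\,8\pi^2e^3\eps_*(1-q^2)^{k-1}q\diff q .
\]
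At $q=1$ we have $\om\to(1-e^2)^{3/2}$ and $-\partial_q\om^2\to6e^2(1-e^2)^2$. So $\varpi$ converges to a point mass at $q=1$ of weight $8\pi et/(3\sqrt{1-e^2})$. In terms of the eccentric anomaly $\psi$, the limiting outermost orbit is $r=(1-e\cos\psi)/(1-e^2)$, $\theta=\psi-e\sin\psi$. Hence $\|s_{1,1}\|^2\to(1-e^2)S(e)$. Since $\mu=1$, we obtain $1=\frac{8\pi}3\,t\,e\sqrt{1-e^2}\,S(e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
By compactness it suffices to consider sequences with $k\to\infty$ and $d\to d_\infty\in\D'$. Lemma~\ref{L:large} gives the existence of the shells and their mass. If $d_\infty<d_*$, they eventually damp by Theorem~\ref{T:heavy} and Lemma~\ref{L:LAP}. If $d_\infty>d_*$, then $\Pi(d_\infty)<\pi$, so $\lim\Lambda=u_*^4<\lim\omin^2$ by Lemma~\ref{L:large}. Then~\eqref{Ray} gives an eigenvalue in $\mathcal G$.
\end{proof}

\appendix
\section{Steady state theory}\label{A}

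\subsection{Proof of Lemma~\ref{L:reg}}

Near the two zeros of $Y$ we use $Y$ as the independent variable. With $p=Y'\ne0$,
\[
\frac{\diff z}{\diff Y}=\frac1p,\qquad\frac{\diff p}{\diff Y}=-\frac{1+\beta r^2Y^n}p .
\]
The right-hand sides are smooth in $(z,p,e,\beta,n)$. Since $n>1$, all these derivatives are $C^1$ in $Y\ge0$. So $z$ and $p$ are $C^2$ up to $Y=0$, and they depend smoothly on the parameters in this norm. Where $Y>0$, equation~\eqref{ODE} is smooth and $Y''\le-1$. Hence $z_*$, $h$ and the Morse coordinate $x$ are smooth there, jointly with the parameters. The claim follows from $b=h^{-1}\diff z/\diff x$, which equals $-hx/p$ for $x\ne0$.\qed

\subsection{Proof of Proposition~\ref{P:mono}}

For $0<x\le1$ let $r_\pm(x):=r(\pm x)$, $a_\pm(x):=a(\pm x)$ and $p_\pm(x):=x\sqrt{P(\pm x)}$. We omit the index $\pm$ when a formula holds for both signs. By~\eqref{Pdef} and~\eqref{NF},
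\begin{equation}\label{psys}
p^2=x^2+\int_0^x2\xi\,r(\xi)^2\varrho(\xi)\diff\xi,\qquad r'=\pm eh\,\frac{xr^2}p,\qquad a=\frac{xr^2}p .
\end{equation}
Therefore
\[
a'=\frac{r^2}{p^3}\,\mathcal N,\qquad\mathcal N:=p^2-x^2(1+r^2\varrho)\pm2eh\,x^2rp .
\]
Let $I(x):=\int_0^x(2\xi p+\xi^3/p)\diff\xi$. Using $pp'=x(1+r^2\varrho)$ and $\varrho'\le0$, we compute
\[
(x^2p-I)'=\frac{x^3r^2\varrho}p\ge0,\qquad\mathcal N'=x^2r^2|\varrho'|\pm2eh\,(rI'+x^2p\,r').
\]
In the second identity the two terms containing $r^3\varrho/p$ have cancelled. Consequently
\[
(\mathcal N\mp2eh\,rI)'=x^2r^2|\varrho'|+2eh\,|r'|\,(x^2p-I)\ge x^2r^2|\varrho'| .
\]
We integrate from $0$, multiply by $r^2/p^3$, and add the two signs:
\begin{equation}\label{akey}
a'(x)-a'(-x)\ge\sum_\pm\frac{r_\pm^2}{p_\pm^3}\int_0^x\xi^2r_\pm^2|\varrho'|\diff\xi+2eh\Big[\frac{r_+^3}{p_+^3}I_+-\frac{r_-^3}{p_-^3}I_-\Big].
\end{equation}

We claim that the bracket is non-negative. Since $r_+\ge r_-$, \eqref{psys} gives $p_+\ge p_-\ge x$. The function $p\mapsto2\xi p+\xi^3/p$ increases for $p\ge\xi$, so $I_+\ge I_-\ge x^3$. For $\xi\le x$ we have $r_+(\xi)/r_+(x)\le1\le r_-(\xi)/r_-(x)$. So~\eqref{psys} also gives
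\[
\frac{p_-^2}{r_-^2}-\frac{p_+^2}{r_+^2}\ge x^2\Big(\frac1{r_-^2}-\frac1{r_+^2}\Big)\ge c\,e\,x^3 .
\]
As $p\asymp x$, the bracket is at least $c\,ex$, which proves the claim. The sum in~\eqref{akey} is at least $c\beta x$. Hence $a'(x)-a'(-x)\ge c(e^2+\beta)x$, with $c$ uniform on compact parameter sets when $M=1$. The lower bounds now follow from~\eqref{Tprime}.

By~\eqref{Tprime} and Lemma~\ref{L:reg}, $q^{-1}\partial_q\om^2$ is bounded. For $M=1$ it is locally Lipschitz in $\beta$, and it equals $-6e^2(1-e^2q^2)^2$ at $\beta=0$. This gives the upper bounds.\qed

\subsection{Proof of Lemma~\ref{L:large}}

For fixed $k$, $h$ is continuous in $\beta$ and $h\to1$ as $\beta\to0$. Since $r\ge1/(M+e)$, \eqref{NF} gives $h^{-2}\ge\beta(h^2/2)^n/((n+1)(M+e)^2)$. So $h\to0$ as $\beta\to\infty$, and every $d\in\,]0,1[$ is attained.

(a) Along the sequence, $h\to h_\infty=\sqrt{1-d_\infty^2}\in\,]0,1[$. Since $b\le1$, we have $z_*\le-1+h$. So $r$ is uniformly bounded and Lipschitz on $[-1,x_1]$, for some fixed $x_1>0$. For $x\ne0$, the measures $2ns(1-s^2x^2)^n\diff s$ on $[0,1]$ converge to a point mass of weight $x^{-2}$ at $s=0$. The identity $h^2P(-1)=1$ therefore gives $\gamma r_*^2/n\to d_\infty^2/h_\infty^2$. In particular $\gamma\asymp n$. It follows that
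\[
\liminf P(x)\ge P_\infty(x):=1+\frac{d_\infty^2}{h_\infty^2x^2},
\]
and that $P(x)\to P_\infty(x)$ wherever $r$ stays bounded between $0$ and $x$. Now
\[
h_\infty\int_0^{|x|}P_\infty^{-1/2}\diff\xi=\sqrt{h_\infty^2x^2+d_\infty^2}-d_\infty .
\]
By~\eqref{NF}, $z_*\to-d_\infty$, so $1/r_*\to u_*$. On the outer side, $z\le1-2d_\infty+o(1)$ as long as $Y\ge0$. Thus $1/r\ge M+e(2d_\infty-1)-o(1)$, which is positive because $d_\infty\in\D$. So the solution reaches $x=1$, and it is a shell with $r$ uniformly bounded. We obtain
\[
\frac1{r(x)}\to u_*-e\operatorname{sgn}(x)\Big(\sqrt{h_\infty^2x^2+d_\infty^2}-d_\infty\Big),\qquad\Ms=e\big(h\sqrt{P(1)}-z(1)\big)\to2ed_\infty .
\]
We pass to the limit in $T(1)=2\int r^2P^{-1/2}(1-x^2)^{-1/2}\diff x$ and substitute $\cos\phi=\sqrt{h_\infty^2x^2+d_\infty^2}$. This gives $T(1)\to2\Pi(d_\infty)/u_*^2$.

(b) Since $r\asymp1$ and $\gamma\asymp n$,
\[
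P\asymp1+\frac{1-(1-x^2)^{n+1}}{x^2}\asymp\frac n{\jb{\hat x}^2},\qquad|\partial_{\hat x}P|\le Cn\jb{\hat x}.
\]
This gives the bounds on $\hat a$, $\hat b$ and $\hat a'$. Locally uniformly in $\hat x$ we have $r/r_*\to1$ and $P/(\gamma r_*^2)\to\int_0^12s\exp(-s^2\hat x^2)\diff s=a_\infty^{-2}$. This gives the convergence of $\hat a$ and $\hat b$.

In~\eqref{akey} we have $p_\pm\asymp\hat x/\jb{\hat x}$ and $\int_0^x\xi^2|\varrho'|\diff\xi\ge c\min\{1,\hat x^4\}$. Hence $\hat a'(\hat x)-\hat a'(-\hat x)\ge c\min\{1,\hat x\}$. By~\eqref{Tprime}, the rescaled period satisfies $\hat T'\ge c\,\hat q/\jb{\hat q}$. As $\hat T\asymp\jb{\hat q}$, the bound on $\partial_{\hat q}\hat\om^2$ follows.

(c) We have $\diff m=eh\,\varrho\,a\diff x$. So $m/\Ms$, as a function of $\hat x$, converges to the distribution function of the probability measure proportional to $\exp(-\hat x^2)a_\infty\diff\hat x$. The mean of this function with respect to that measure is $\frac12$. Since $G$ is bounded, dominated convergence shows that the quotient tends to $(M+ed_\infty)u_*^3=u_*^4$. For $\Lambda$, take $V=r(1-x^2)^n$.\qed

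\end{document}
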